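\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bA}{\mathbb A}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\Sm}{\mathcal Sm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\trdeg}{trdeg}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\title[Rational chains and geometric minimal models]
{Rationally chain connected sets\\ and the geometric minimal models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W\to X$ be a projective resolution of an analytic space. We show that an
analytic subset of a fiber, of codimension at least two in $W$, is the total
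transform of a single point of another projective resolution if and only if it
is rationally chain connected. The second resolution can be chosen to agree
with $W$ outside the subset, and the bound on the codimension is sharp. It
follows that for $\dim X\geq 3$ the geometric minimal model of Ishii and Milman
is determined by the projective resolutions alone. If $X$ is also compact, two
resolutions determine which models with a relatively ample line bundle it
dominates.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
An exceptional curve on the minimal resolution of a surface survives on every
other resolution. In higher dimensions a rational curve never has this property,
and this is the basis of the work of Ishii and Milman \cite{IM}. They construct
the {\sl geometric minimal model} of an analytic space $X$, the greatest model
dominated by all manifolds which map properly onto $X$. They characterize it by
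the contraction of rational curves, and show that for $\dim X\neq2$ it is
already determined by the resolutions of $X$.

Their key result \cite[Theorems 3.2 and 3.3]{IM} rests on a construction of
Fujiki \cite{Fujiki}. Given a rational curve in a fiber of a resolution
$W\to X$, one adjusts its normal bundle by blow-ups and then blows down in
another direction. This gives a second resolution, on which one point
corresponds to the whole curve. The construction treats one irreducible curve
at a time, and its last step is an analytic contraction, which need not
preserve projectivity.

For a projective resolution $W\to X$ and an analytic subset $Z$ of a fiber,
consider the following conditions:

(1) $Z$ is rationally chain connected;

(2) $Z$ is the total transform of one point of a projective resolution
$W'\to X$.

It is classical that (2) implies (1); see Abhyankar \cite{Ab}, Murre \cite{Mu}
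and the account in \cite[\S7]{KS}. This implication was extended to log
terminal points by Hacon and McKernan \cite{HM}; for the analytic case see
Fujino \cite{Fujino}. In a related direction, Kahn and Sujatha \cite{KS}
describe $R$-equivalence by an equivalence relation on places, one generator of
which is having a common center on a smooth model.

We prove that (1) implies (2) whenever $Z$ has codimension at least two in $W$.
The set $Z$ may be singular and reducible, and nothing is assumed on the
deformations of its rational curves. Moreover $W'$ can be chosen to contain
$W\setminus Z$. In codimension one the implication is false. Two consequences
for an analytic space $X$ of dimension $\geq3$ are:

(3) the geometric minimal model is the greatest model dominated by the
projective resolutions which are isomorphisms over the non-singular locus;

(4) if $X$ is compact, every projective resolution $W$ has a companion $W'$
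such that a model with a relatively ample line bundle is dominated by all
resolutions as soon as it is dominated by $W$ and $W'$.

In \S2, we state the main theorem and reduce it to a statement on schemes over
a local ring.

In \S3, we replace a projective line over a function field by a regular point,
keeping projectivity and keeping the total transform in $W$.

In \S4, we sweep out $Z$ by a chain of such lines and merge them into one point,
which proves the main theorem.

In \S5, we treat non-projective resolutions and prove (3) and (4).

Analytic spaces are reduced, irreducible, Hausdorff and countable at infinity;
analytic subsets are closed and may be reducible. A morphism to $X$ is
{\sl projective} if, locally on $X$, it factors through a closed embedding into
$X\times\bP^N$. All fields contain $\bC$, and all morphisms are over $\bC$.

\section{The total transform of a point}

\begin{defn}
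Let $\varphi:W'\dashrightarrow W$ be a bimeromorphic map with graph
$\Gamma\subset W'\times W$. The {\sl total transform} of $w\in W'$ is
$\varphi[w]=\{z\in W\mid (w,z)\in\Gamma\}$. A compact analytic set is
{\sl rationally chain connected} if any two distinct points lie on a connected
finite union of rational curves contained in it.
\end{defn}

\begin{thm}\label{main}
Let $f:W\to X$ be a projective morphism from a connected complex manifold of
dimension $n$. Let $Z$ be a non-empty analytic subset of a fiber $f^{-1}(x)$
with $\dim Z\leq n-2$. Then the following are equivalent:

{\rm(a)} $Z$ is rationally chain connected;

{\rm(b)} there are a manifold $W'$ projective over $X$, a bimeromorphic map
$\varphi:W'\dashrightarrow W$ over $X$ and a point $w\in W'$ with
$\varphi[w]=Z$.

In {\rm(b)} one can arrange that $\varphi^{-1}$ is an open embedding on
$W\setminus Z$, and that the complement of its image lies over $x$. If $W$ has
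a line bundle ample over $X$, one can arrange the same for $W'$. If $f$ is a
projective morphism of algebraic varieties, $W'$ and $\varphi$ can be taken
algebraic.
\end{thm}

Here $X$ may be a point, in which case the theorem concerns birational maps
between projective manifolds.

\begin{exmp}\label{sharp}
The bound $n-2$ is sharp for every $n\geq2$. Let $X=\bC^n/\mu_n$, with $\mu_n$
acting by scalars. The blow-up $W$ of the origin is a crepant resolution with
exceptional divisor $Z\simeq\bP^{n-1}$. Suppose $Z=\varphi[w]$. The graph is
isomorphic to $W$ over a general point of $Z$, so the divisor $Z$ has center $w$
on $W'$. Its discrepancy over $W'$ is therefore positive. Since $X$ is
canonical, its discrepancy over $X$ is positive too, a contradiction.
\end{exmp}

\begin{say}\label{setting}
We fix the following notation until the end of \S4. Let $A$ be the local ring
of an analytic space or a complex algebraic variety at a closed point. Let
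$W_0$ be a regular integral projective $A$-scheme, of dimension $n\geq3$ at its
closed points, with function field $K$ and ample line bundle $\cL_0$. Let $Z$
be a closed subset of the closed fiber with $1\leq\dim Z\leq n-2$, and put
$U=W_0\setminus Z$.

A {\sl model} is a regular integral projective $A$-scheme $W$ which contains
$U$ as an open subscheme and has an ample line bundle restricting to a positive
power of $\cL_0$ on $U$. Put $\partial W=W\setminus U$. Let
$\Gamma_W\subset W\times_AW_0$ be the closure of $U$. For $q\in\partial W$,
denote by $T(q)$ the fiber of $\Gamma_W$ over $q$; it is a closed subset of
$Z_{\kappa(q)}$. The set $\partial W$ lies in the closed fiber, and the
dimension formula gives
\[
\dim\cO_q+\trdeg_{\bC}\kappa(q)=n
\]
for every point $q$ in the closed fiber of $W$ or of $\Gamma_W$.

We use Hironaka's theorems for schemes of finite type over $A$
\cite[Main Theorems I and II]{H1}. An integral scheme is resolved by blow-ups
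with centers over its singular locus. A non-zero ideal on a regular integral
scheme becomes invertible after blow-ups with regular irreducible centers over
its zero locus.

A {\sl modification} of $W$ is a model obtained as the blow-up of a subscheme
supported in $\partial W$. It is a {\sl tower} if it is a composite of blow-ups
with regular irreducible centers over $\partial W$. Finitely many modifications
are always dominated by a tower. Whenever we blow up a model, a resolution as
above is understood to follow. To blow up a point means to blow up its closure.
Strict transforms keep their names.
\end{say}

\begin{thm}\label{local}
If $Z$ is rationally chain connected, there are a model $W$ and a closed point
$w\in\partial W$ with $T(w)=Z$.
\end{thm}

This is proved in \S4. By a {\sl chain} over a field $\kappa$ we mean a sequence
of morphisms $\alpha_1,\dots,\alpha_r$ from $\bP^1_\kappa$ with
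$\alpha_j(1)=\alpha_{j+1}(0)$ as $\kappa$-points. All the $\alpha_j(0)$ and
$\alpha_j(1)$ are called its {\sl nodes}. The next lemma is the usual argument
for the birational invariance of $R$-equivalence
(cf.\ \cite[Proposition 10]{CS}).

\begin{lem}\label{lift}
Let $W'\to W$ be a modification and $\kappa$ a field.

{\rm(1)} Every morphism from $\Spec\kappa$ or $\bP^1_\kappa$ to $W$ lifts
to $W'$.

{\rm(2)} Two lifts of a $\kappa$-point are joined by a chain lying over that
point.
\end{lem}

\begin{proof}
For the blow-up of a regular center, the fibers are projective spaces, and a
lift of the generic point of $\bP^1_\kappa$ extends by properness. Both
assertions pass to towers: lift each member of a chain and join the end points
which do not match. In general, take a tower $W''\to W$ dominating $W'$. Then
(1) is clear. For (2), lift the two points to $W''$ by (1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{local}]
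Assume (b). Over a neighborhood of $w$, the graph is dominated by a composite
of blow-ups with non-singular centers \cite{H1,H2}. The fiber of this composite
over $w$ is rationally chain connected, as in Lemma \ref{lift}, and it maps onto
$Z$. This proves (a).

Assume (a). We may suppose that $Z$ is not a point, so $n\geq3$. Put
$A=\cO_{X,x}$. Near $x$, the space $W\subset X\times\bP^N$ is defined by
homogeneous polynomials with coefficients in $A$. They define a projective
$A$-scheme with the same completed local rings as $W$ along the fiber, hence a
regular one. Let $W_0$ be its connected component containing $Z$, and take the
model given by Theorem \ref{local}.

This model, the embedding of $U$ and the graph are of finite presentation over
$A$. So they define analytic objects over a neighborhood of $x$. After shrinking
it, the model becomes a manifold in which the complement of $U$ lies over $x$.
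Gluing it to $W\setminus Z$ gives $W'$, and $\varphi[w]=T(w)=Z$. If $W$ has a
relatively ample line bundle, take its restriction as $\cL_0$; a power of it
glues to an ample line bundle of the model. In the algebraic case use the
algebraic local ring.
\end{proof}

We also need weak approximation on rational varieties in the following form.

\begin{lem}\label{approx}
Let $V$ be an integral projective scheme over a field $\kappa$, and
$\pi:V\dashrightarrow\bP^m_\kappa$ a birational map, $m\geq2$. Let $Q$ be a
finite set of smooth closed points at which $\pi$ is defined. Let
$t_1,\dots,t_k$ be distinct closed points of $\bA^1_\kappa$, and let $j_i$ be a
$\kappa$-morphism from the first infinitesimal neighborhood of $t_i$ to $V$,
with image $q_i\in Q$. Then there is a $\kappa$-morphism
$\lambda:\bP^1_\kappa\to V$ extending the $j_i$ such that
$\lambda^{-1}(Q)=\{t_1,\dots,t_k\}$.

If the $q_i$ are distinct and the $j_i$ are closed immersions, then
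$\cO_{V,q_i}\to\cO_{\bP^1,t_i}$ is surjective.
\end{lem}

\begin{proof}
Replacing $V$ by the graph, we may assume that $\pi$ is a morphism. Extend $j_i$
to a formal arc whose generic point lies where $\pi$ is an isomorphism, and
write its image in homogeneous coordinates. Consider the $(m+1)$-tuples of
binary forms of degree $D$ which agree with these coordinates to order $N$ at
each $t_i$. They form an affine space. The map $\pi^{-1}$ is continuous in the
$t_i$-adic topology where it is defined. So for $N\gg0$ the lifts of all these
maps to $V$ extend the $j_i$.

For $D\gg N$, evaluation at any other geometric point of $\bP^1$ maps the affine
space onto $\bA^{m+1}$. The affine cone over $\pi(Q)$ has codimension $m\geq2$.
Hence a general tuple avoids this cone at all these points. Under the last
hypothesis, $\lambda$ is finite and its fiber over $q_i$ is
$\Spec\kappa(q_i)$, so Nakayama's lemma gives the surjectivity.
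\end{proof}

\section{Replacing a line by a regular point}

\begin{defn}
Let $\kappa$ be finitely generated over $\bC$, and let
$\lambda:\bP^1_\kappa\to W$ be a morphism to a model with image in $\partial W$.
Let $S$ be the closure of the image. We say that $\lambda$ is {\sl embedded at}
$t$ if $\cO_{S,\lambda(t)}=\cO_{\bP^1,t}$. In this case $t$ is the only point
mapped to $\lambda(t)$, and every lift of $\lambda$ to a modification is again
embedded at $t$. We call $\lambda$ {\sl birational} if it is embedded at the
generic point, and a {\sl line over} $\kappa$ if it is embedded everywhere.

We identify a line with its image $C$. It is the generic fiber of a ruling of
$S$, and is not closed unless $\kappa=\bC$. Put
\[
\Gamma_C=\Gamma_W\times_WC\subset\bP^1_\kappa\times_{\bC}Z,
\]
regarded as a closed subset, and let $T(C)$ be its projection to $Z_\kappa$.
\end{defn}

\begin{lem}\label{straight}
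Let $\lambda:\bP^1_\kappa\to W$ be birational, with $S$ of codimension
$c\geq2$. Let $P$ be a finite set of closed points at which $\lambda$ is
embedded, and $D\subset W$ a closed subset not containing $S$. Then there is a
modification, isomorphic outside a proper closed subset of $S$ disjoint from
$\lambda(P)$, on which

{\rm(1)} the lift $C$ of $\lambda$ is a line;

{\rm(2)} $C$ meets the strict transform of $D$ at most in $P$;

{\rm(3)} no irreducible component of $\Gamma_C$ lies over a closed point
outside $P$.
\end{lem}

\begin{proof}
Let $B$ be a projective variety with function field $\kappa$. The birational map
$S\dashrightarrow B\times\bP^1$ is defined at $\lambda(P)$. Blow up a subscheme
of $S$, disjoint from $\lambda(P)$, so that it becomes a morphism. The local
rings of $\bP^1_\kappa$ are local rings of $B\times\bP^1$, so (1) now holds.

Let $t$ be one of the finitely many closed points at which (2) or (3) fails.
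Choose regular parameters $\tau,y_1,\dots,y_c$ of $\cO_{W,t}$ such that the
$y_i$ define $S$. Blow up the point $t$ of the line $N$ times. This does not
affect the other points of the line, and the new parameters are
$\tau,y_i/\tau^N$. A function which vanishes on $D$ and has order $e<\infty$
on $C$ at $t$ becomes $\tau^e$ times a unit when $N>e$. This gives (2).

For (3), cover the old graph over $\cO_{W,t}$ by finitely many affine charts.
On a chart, let $J$ be the ideal of the closure of the generic fiber of
$\Gamma_C\to C$. Then $\tau^eJ^k\subset(y_1,\dots,y_c)$ for some $e$ and $k$.
On the new graph, which is integral, we get $J^k\subset(\tau^{N-e})$. So for
$N\gg0$ the new fiber over $t$ lies in the closure of the generic fiber.
\end{proof}

The following proposition takes the place of Fujiki's construction. The idea of
adjusting the normal bundle by blow-ups is his \cite[Lemma 5]{Fujiki}, and
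Step 3 below is the usual rigidity argument for negative normal bundles, going
back to Grauert \cite{Gr}. Assertion (2) allows us to apply the proposition
repeatedly without losing any part of the total transform.

\begin{prop}\label{surgery}
Let $C$ be a line over $\kappa$ in a model $W$, whose closure $S$ has
codimension $c\geq2$. Assume $\dim\Gamma_C\leq c-1$. Suppose given at most two
prime divisors, each meeting $C$ at exactly one point and transversally, these
points being $\kappa$-rational and distinct.

Then there are a model $W'$ containing $W\setminus S$ as an open subscheme and a
point $q\in\partial W'$ with residue field $\kappa$ such that:

{\rm(1)} every valuation of $K$ centered at $q$ has its center on $W$ in $C$;

{\rm(2)} $T(q)=T(C)$;

{\rm(3)} if $H$ is one of the given divisors and $H\cap C=\{t\}$, then $H$
passes through $q$, and $\cO_{H,q}$ is regular and dominates $\cO_{H,t}$ with
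the same residue field. Two given divisors are transversal at $q$.
\end{prop}

By composing valuations, (1) implies the following: if the closure in $W$ of a
point of $W\setminus S$ misses $C$, then its closure in $W'$ misses $q$.

\begin{proof}
Call a closed point of $C$ {\sl special} if it lies on a given divisor or is the
image of a component of $\Gamma_C$. There are finitely many such points. A
modification which is an isomorphism at the generic point and the special points
does not change $\Gamma_C$. Indeed, the other fibers can only shrink, and they
lie in the closure of the generic fiber.

\smallskip
{\it Step 1: the conormal bundle.}
Write the conormal bundle of $C$ as $N^*=\bigoplus_{i=1}^c\cO(a_i)$. Blowing up a
non-special rational point adds $1$ to every $a_i$, and produces a
$\bP^c_\kappa$ transversal to $C$. Its cotangent space at the intersection point
is the fiber of the new $N^*$. Blow up the hyperplane through this point
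determined by one summand of $N^*$. This adds $1$ to the degree of that summand
and keeps the others. Repeating, we may assume that all the $a_i$ are equal.

\smallskip
{\it Step 2: a projective contraction.}
Let $g_0=1,g_1,\dots,g_l$ generate the field $\kappa$. They are rational
functions on $S$, regular along $C$. Let $J\subset\cO_S$ be their ideal of
denominators, and $\cL$ an ample line bundle as in the definition of a model.
Take $m\gg0$. Then $J\otimes\cL^m$ is globally generated. By Bertini's theorem,
a general section $\sigma$ cuts out on $C$ a reduced divisor $\Delta$ without
special points.

Lift the sections $g_i\sigma$ to $H^0(W,\cL^m)$, and add generators of
$H^0(W,I_S\otimes\cL^m)$. This linear system embeds $W\setminus S$, and along
$C$ its base scheme is $\Delta$. Blowing up the base scheme, we get a model
$\widetilde W$ with a morphism to $\bP^N_A$. On $\widetilde W$ the conormal
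bundle of $C$ is twisted by $\Delta$, so from now on
\[
N^*=\cO(a)^{\oplus c},\qquad a\geq1.
\]

The line $C$ is mapped to the point $(g_0:\dots:g_l:0:\dots:0)$, whose residue
field is $\kappa$. The last coordinates generate the ideal of the strict
transform of $S$ near $C$. The fiber of that strict transform is an integral
$\kappa$-curve containing $C=\bP^1_\kappa$, hence equal to $C$. So $C$ is a
connected component of the scheme-theoretic fiber. Let
$\widetilde W\to\overline W$ be the Stein factorization. Then $C$ is the
scheme-theoretic fiber over a point $b\in\overline W$ with $\kappa(b)=\kappa$.
The normal projective scheme $\overline W$ contains $W\setminus S$ as an open
subscheme disjoint from the closure of $b$, and $\cO(1)$ restricts to $\cL^m$
on it.

\smallskip
{\it Step 3: the singularity at $b$.}
Let $\widehat\cO$ be the completion of $\cO_{\overline W,b}$, and choose a
coefficient field $\kappa\subset\widehat\cO$. Put
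$\widehat W=\widetilde W\times_{\overline W}\Spec\widehat\cO$, and let $I$ be
the ideal of $C$ in $\widehat W$. The sheaf $I^k/I^{k+1}$ is a sum of copies of
$\cO(ak)$, so
\[
H^1(C,(I^k/I^{k+1})(j))=0\quad\text{whenever } ak+j\geq0.
\]
We combine this with the theorem on formal functions and Grothendieck's
existence theorem. First, $\operatorname{Pic}\widehat W\to\operatorname{Pic}C$ is
bijective; let $\cM$ correspond to $\cO(1)$. Second, a basis of $H^0(C,\cO(1))$
lifts to sections $s_0,s_1$ of $\cM$. Third, a basis of $H^0(C,N^*(-a))$ lifts
to sections $y_1,\dots,y_c$ of $I\otimes\cM^{-a}$.

The given divisors pull back to divisors of sections of $\cM$. We choose
$s_0,s_1$ so that these sections lie in their $\kappa$-span, and so that the
zero of $s_0$ on $C$ is not special. Trivialize $\cM$ by $s_0$ and put
$s=s_1/s_0$. The given divisors then have equations $s=h$, for distinct
$h\in\kappa$.

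The functions $y_is^j$ with $0\leq j\leq a$ are regular on $\widehat W$. They
define a homomorphism to $\widehat\cO$ from the toric ring
\[
R=\kappa[\,y_is^j\mid 1\leq i\leq c,\ 0\leq j\leq a\,]
 \subset\kappa[y_1,\dots,y_c,s].
\]
Its part of degree $k$ in $y$ maps isomorphically onto $H^0(C,I^k/I^{k+1})$.
Therefore $\widehat\cO$ is the completion of $R$ at its vertex. The map
$(s_0:s_1):\widehat W\to\bP^1_{\widehat\cO}$ is a closed immersion, since it is
one on the closed fiber. In particular $\widehat W\to\Spec\widehat\cO$ is an
isomorphism over $\{y_1\neq0\}$.

\smallskip
{\it Step 4: the point $q$.}
Let $e_1,\dots,e_c$ be the standard basis of $\mathbb Z^c$. Put
$\mathbf 1=\sum e_i$ and $d=a+1$, and define
\begin{gather*}
\nu_k=d\mathbf 1+e_c+e_k\quad(1\leq k\leq c-2),\qquad
\nu_{c-1}=d\mathbf 1+e_c,\\
\nu_c=(d+1)\mathbf 1+e_c-(e_1+\dots+e_{c-2}).
\end{gather*}
These vectors form a basis of $\mathbb Z^c$, all their entries $\nu_{ki}$
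exceed $a$, and
\begin{equation}\label{sum}
\nu_1+\dots+\nu_c=(cd+1)\mathbf 1+ce_c.
\end{equation}
Define Laurent monomials $u_1,\dots,u_c$ in $y$ by $y_i=\prod_ku_k^{\nu_{ki}}$,
and put $u_0=su_1$. Then $R\subset\kappa[u]=\kappa[u_0,\dots,u_c]$, and every
generator $y_is^j$ is divisible by $u_1\cdots u_c$.

Let $\mu=(y_1\cdots y_c)^M$ with $M\gg0$, and
$\mathfrak a=R\cap\mu\kappa[u]$. This ideal contains a power of every $y_is^j$.
It also contains $\mu,\mu u_0,\dots,\mu u_c$. Hence
$R[\mathfrak a/\mu]=\kappa[u]$ is a chart of the blow-up of $\mathfrak a$.

The ideal $\mathfrak a\widehat\cO$ is primary to the maximal ideal, so it comes
from an ideal sheaf on $\overline W$ whose zero locus is the closure of $b$.
Blow up this sheaf. Blow-ups commute with flat base change. So the origin of the
chart gives a point $q$ over $b$ with completed local ring
$\kappa[[u_0,\dots,u_c]]$. Resolving the singularities, we obtain a model $W'$
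containing $q$ and $W\setminus S$. A valuation centered at $q$ is centered at
$b$, hence at a point of $C$. This proves (1). Every point of the graph is the
center of a valuation, so it also proves $T(q)\subset T(C)$.

After base change to $\widehat\cO$, the fiber over $b$ is
$\{u_1\cdots u_c=0\}$ near $q$. Outside this fiber, the divisor $s=h$ is given
by $u_0=hu_1$. So this is the equation of its strict transform, which gives the
regularity and transversality in (3). Take a valuation ring of the function
field of $H$ dominating $\cO_{H,q}$. Composing it with $\operatorname{ord}_H$
and using (1), we see that it dominates $\cO_{H,t}$. The normal ring $\cO_{H,q}$
is the intersection of these valuation rings, so it dominates $\cO_{H,t}$. Both
residue fields are $\kappa(b)$. This proves (3).

\smallskip
{\it Step 5: the choice of the $y_i$.}
So far any invertible $\bC$-linear change of $y_1,\dots,y_c$ is allowed. We show
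that $T(C)\subset T(q)$ for a general choice. Since $T(q)$ is closed, it suffices
to find, for each generic point $\gamma$ of $\Gamma_C$, a valuation centered both
at $\gamma$ and at $q$.

Let $G$ be the local ring at $\gamma$ of the integral scheme
$\Gamma_{\widetilde W}\times_{\overline W}\Spec\widehat\cO$. The dimension
formula gives $\dim G\geq(c+1)-\dim\Gamma_C\geq2$. By the choice of $s_0$, we
have $s\in G$, and $IG=(y_1,\dots,y_c)$ is primary to the maximal ideal. The
closed fiber $E$ of the blow-up of $IG$ is a closed subset of
$\bP^{c-1}_{\kappa(\gamma)}$ of positive dimension.

Choose $y_c$ so that, for all $\gamma$, its hyperplane contains no component of
$E$. Let $\delta$ be a generic point of the hyperplane section, and choose
$y_1,\dots,y_{c-1}$ so that their hyperplanes miss all these points $\delta$.
At $\delta$, the ratios $y_i/y_1$ with $i<c$ are units, and $y_1$, $y_c/y_1$ is
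a system of parameters of a two-dimensional local domain. So the blow-up of
$\bigl(y_1^{\,c},(y_c/y_1)^{cd+1}\bigr)$ has closed fiber $\bP^1$. A discrete
valuation $v$ centered at its generic point satisfies
\[
v(y_1)=\dots=v(y_{c-1})>0,\qquad (cd+1)\,v(y_c/y_1)=c\,v(y_1).
\]
Thus $(v(y_i))_i=\sum_kv(u_k)\nu_k$ is a positive multiple of \eqref{sum}. Hence
$v(u_k)>0$ for $k\geq1$, and $v(u_0)>0$ because $v(s)\geq0$. The restriction of
$v$ to $K$ is centered at $q$ and at $\gamma$.
\end{proof}

\section{Chains of lines}

\noindent
In this section we prove Theorem \ref{local}. Put
$F=\bC(\xi_1,\dots,\xi_{n-3})$, where the $\xi_i$ are indeterminates. The first
lemma is used here with $Z'=Z$; the general case is needed in \S5.

\begin{lem}\label{family}
Let $Z'$ be a rationally chain connected projective algebraic set, $z_0\in Z'$
a closed point, and $g:Z'\to Z$ a holomorphic surjection onto an analytic set
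with $1\leq\dim Z\leq n-2$. Then there are a finite extension $L$ of $F$ and a
chain over $L$ in $Z'$, starting at the constant point $z_0$, such that $g$ maps
the closure of its image onto $Z$.
\end{lem}

\begin{proof}
Consider the chains over $\bC$ which start at $z_0$ and whose last member is not
contracted by $g$. They are parametrized by countably many smooth irreducible
varieties $M$. The images of their last members cover $Z\setminus\{g(z_0)\}$.
By Baire's theorem, each component $Z_i$ of $Z$ is dominated by the map
$M\times\bP^1\to Z_i$ given by the last members of one family. At a general
point its differential is surjective, and is non-zero along $\bP^1$. So we may
replace $M$ by a subvariety of dimension $\dim Z_i-1\leq n-3$ and keep the
dominance.

Embed the function fields of these finitely many subvarieties in a finite
extension $L$ of $F$. Run through the resulting chains one after another,
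returning to $z_0$ each time by the reversed chain.
\end{proof}

We fix such a field $L$, and such a chain in $Z$. Our first task is to turn it
into a chain of lines.

\begin{defn}
Let $W$ be a modification of $W_0$. An $L$-point $z$ of $\partial W$ is
{\sl faithful} if $\kappa(z)\to L$ is an isomorphism. Lifts of faithful points
are faithful. Two faithful points on modifications of $W_0$ are
{\sl equivalent} if, on a common modification $W$, they have lifts joined by a
chain in $\partial W$ with faithful nodes. By Lemma \ref{lift}, the same then
holds for all lifts on all higher modifications. So this is an equivalence
relation.
\end{defn}

We shall use the following fact.

$(*)$ If $L'/\kappa$ is finitely generated and $m>\trdeg_\kappa L'$, then every
non-empty open subset of $\bA^m_\kappa$ has an $L'$-point with residue field $L'$.

Indeed, $L'$ has $m$ generators by the primitive element theorem, and we may add
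general complex constants to them.

\begin{lem}\label{equiv}
Any two faithful lifts of an $L$-point of $Z$ are equivalent.
\end{lem}

\begin{proof}
Let $z$ be any $L$-point of $\partial W$. The fiber over $z$ of the blow-up of
$z$ is $E_z=\bP^m_{\kappa(z)}$ with $m=\trdeg_{\kappa(z)}L+2$. By $(*)$ it
contains faithful lifts of $z$, and any two are joined by a linear map from
$\bP^1_L$. Denote their class by $[z]$. If $z$ is faithful, $[z]$ is its own
class. Every modification is dominated by a tower, so it suffices to prove
$[z']=[z]$ when $z'$ is a lift of $z$ to the blow-up of a regular center passing
through $z$.

Let $\Phi$ be the closure of the fiber over $z$. It is regular at $z'$. Let $e$
be the codimension of $z'$ in $\Phi$, and $e'$ the codimension of $\Phi$. Blow
up $z'$, and let $D'$ be the resulting divisor. If $e=0$, put $D=D'$ and let $p$
be a faithful lift of $z'$ on it. If $e>0$, blow up also the strict transform of
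$\Phi$, and let $D$ be the resulting divisor. Over $z'$, the divisors $D$ and
$D'$ are regular and meet in $(\bP^{e-1}\times\bP^{e'-1})_{\kappa(z')}$. This has
dimension $\trdeg_{\kappa(z')}L+1$, so by $(*)$ it contains a faithful lift $p$
of $z'$.

In both cases the maximal ideal of $z$ becomes invertible at $p$. Take regular
parameters $x_0,\dots,x_m$ at $z$, some of which define the center. The residues
of the $x_i/x_0$ along $D$ are algebraically independent over $\kappa(z)$. So $D$
defines the same valuation as $E_z$. Thus the fiber of $D$ over $z$ has a
birational map to $E_z$, defined at its smooth point $p$. Apply Lemma
\ref{approx} after base change to $L$. It joins $p$ to a faithful point of $E_z$,
chosen by $(*)$ where this map is an isomorphism. Hence $p\in[z]$. The same
argument on $D'$ gives $p\in[z']$.
\end{proof}

\begin{prop}\label{chain}
There is a modification of $W_0$ containing a line $C_0$ over $F$, lines
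$C_1,\dots,C_r$ over fields of transcendence degree $n-3$, and distinct points
$p_j\in C_{j-1}\cap C_j$ $(1\leq j\leq r)$, such that:

{\rm(1)} $p_j$ is a rational point of $C_j$, and of $C_{j-1}$ if $j\geq2$, and
the two lines have distinct tangents at $p_j$;

{\rm(2)} for $i\neq j$ the closure of $C_i$ misses $C_j$, except for the point
$p_{\max(i,j)}$ when $|i-j|=1$;

{\rm(3)} the image of $C_1\cup\dots\cup C_r$ is dense in $Z$.
\end{prop}

\begin{proof}
{\it Step 1: faithful nodes.}
In the exceptional divisor $\bP^{n-1}$ over $z_0$, consider the birational
morphism from $\bP^1_F$ given by
\[
\alpha_0(t)=(1:\xi_1:\dots:\xi_{n-3}:t:0).
\]
If $L=F(\theta)$, then $\alpha_0(\theta)$ is a faithful lift of $z_0$.

Each member of the fixed chain lifts to a line on some modification. Indeed,
blow up the generic point $\eta$ of its image. The fiber is a projective space
of dimension $\trdeg_{\kappa(\eta)}L(t)+1$, so $(*)$ gives a birational lift,
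and Lemma \ref{straight} makes it a line. The end points of such a line are
faithful. By Lemmas \ref{lift} and \ref{equiv}, a common modification contains a
chain $\alpha_1,\dots,\alpha_k$ over $L$ with faithful nodes, which starts at
the point $\theta$ of a lift of $\alpha_0$ and has dense image in $Z$.

From now on we regard the nodes just as points of the scheme. They have
codimension $3$. If the closure of the image of $\alpha_j$ has codimension $3$,
both its nodes are the generic point of this closure, and we discard $\alpha_j$.
This does not affect the density. The remaining closures have codimension $2$.
Let $\Sigma$ be their union, including that of $\alpha_0$, and let $\mathcal N$
be the present set of nodes.

\smallskip
{\it Step 2: separating the curves.}
Over the local ring of $z\in\mathcal N$, the set $\Sigma$ is a curve in a regular
scheme of dimension three. Blow up the points of $\mathcal N$, and then closed
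points of the fibers over them. By embedded resolution of curves, we reach the
following situation: $\Sigma$ is regular along these fibers, and meets the
reduced fibers transversally at regular points.

Next blow up $\Sigma$. This blows up finitely many points on the surfaces in the
fibers. By $(*)$ each $\alpha_j$ has infinitely many birational lifts with
distinct closures. Choose lifts whose closures are pairwise distinct, and repeat
the point blow-ups for their union. Now the end points of all the $\alpha_j$,
including $\alpha_0(\theta)$, are distinct. Each lies on only one of the
closures, and there the curve is embedded and transversal to the fiber.

\smallskip
{\it Step 3: joining them again.}
The reduced fiber over $z\in\mathcal N$ is a union of smooth surfaces with normal
crossings. A surface which contains a $\kappa(z)$-rational point arose from
blowing up a rational point. So it is an iterated blow-up of $\bP^2_{\kappa(z)}$
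and, unless it is the first one, it meets an earlier surface of the same kind
along a $\bP^1_{\kappa(z)}$.

Two end points which we have to join are rational points of one such fiber. We
can therefore pass from one to the other through a sequence of these surfaces.
Choose a general rational point on each double curve crossed, all the chosen
points being distinct. By Lemma \ref{approx}, join successive points by a curve
in the surface which contains both. We take it embedded at these two points,
with general tangents, and avoiding all other chosen points and end points.
Its closure lies over the closure of $z$, so it contains no further such point.

Number all the curves consecutively, and let $p_j$ be the points where they were
joined. The two curves through $p_j$ are embedded there with distinct tangents,
and no other closure contains $p_j$. In particular the closures are distinct.
Finally apply Lemma \ref{straight} to each curve in turn, with $P$ the set of its
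points $p_j$ and $D$ the union of the other closures.
\end{proof}

After Proposition \ref{surgery} is applied to one line, the adjacent lines need
not pass through the new point. Transversal divisors do, so we use them to hold
the chain together.

\begin{defn}
A {\sl plane} over $\kappa$, where $\trdeg_{\bC}\kappa=n-3$, is a prime divisor
$H\subset\partial W$ together with an identification of its function field with
that of $\bP^2_\kappa$. A point $q\in H$ of codimension $3$ in $W$ is {\sl good}
if $\cO_{H,q}$ is regular and dominates the local ring of a closed point of
$\bP^2_\kappa$. It is {\sl rational} if moreover its residue field is $\kappa$.

Let $V\subset\bP^2_\kappa\times_{\bC}H$ be the closure of the common generic
point. Good points are smooth closed points of $V$ with the same local rings. So
Lemma \ref{approx}, applied to $V$, gives curves in $H$ through good points.
\end{defn}

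\begin{proof}[Proof of Theorem \ref{local}]
For $k\geq0$, let $(\mathrm A_k)$ be the following statement. There is a model
with planes $H_0,\dots,H_k$, where $H_0$ is over $F$, and points
$q_1,\dots,q_{k+1}$, such that:

(i) $q_j\in H_i$ if and only if $i\in\{j-1,j\}$. In this case $q_j$ is a good
point of $H_i$, rational if $i\geq1$. Two planes through $q_j$ are transversal
there.

(ii) $\dim T(q_j)\leq1$, and the union of the images of the $T(q_j)$ is dense
in $Z$.

\smallskip
{\it Step 1: $(\mathrm A_r)$ holds.}
Start from Proposition \ref{chain} and blow up $p_1,\dots,p_r$. We get planes
$H_j$ over $\kappa(p_j)$. The plane $H_j$ meets each of $C_{j-1}$ and $C_j$
transversally at one rational good point, and meets no other line. No line meets
the closure of another.

Blow up the closure of $C_0$. Over $C_0$ the new divisor $H_0$ is a
$\bP^1$-bundle on $\bP^1_F$, which meets $H_1$ transversally in a
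$\bP^1_{\kappa(p_1)}$. Let $q_1$ be a rational point of this curve. A chart
$\bA^2_F$ of the bundle containing $q_1$ makes $H_0$ a plane on which $q_1$
is good.

For $j=1,\dots,r$ in turn, apply Proposition \ref{surgery} to $C_j$ with the
divisors $H_j$ and $H_{j+1}$ (only $H_r$ if $j=r$), and call the new point
$q_{j+1}$. The closure of $C_j$ misses the remaining lines and $q_1$. By
Proposition \ref{surgery}(1), it also misses the points already constructed. So
none of these is affected. In particular the map to $W_0$ is still a morphism
near $C_j$, and the hypothesis holds because $\Gamma_{C_j}\simeq C_j$. The three
assertions of that proposition give (i) and (ii).

\smallskip
{\it Step 2: $(\mathrm A_k)$ implies $(\mathrm A_{k-1})$ for $k\geq1$.}
By Lemma \ref{approx}, take a rational curve in $H_k$, over the field of $H_k$,
which passes through $q_k$ and $q_{k+1}$ and is embedded at both. Choose its
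tangent at $q_k$ general. Then it is transversal to $H_{k-1}$ at $q_k$. It is
also not contained in the indeterminacy locus of the map to $W_0$, since this
locus meets $H_k$ in a proper closed subset.

Apply Lemma \ref{straight}, with $P$ these two points and
$D=H_0\cup\dots\cup H_{k-1}$. We get a line $C$ meeting $D$ only at $q_k$. One
component of $\Gamma_C$ is birational to $C$, and the others lie in $T(q_k)$ or
$T(q_{k+1})$. So $\dim\Gamma_C\leq1$. Proposition \ref{surgery}, with the divisor
$H_{k-1}$, gives a good point $q$ of $H_{k-1}$ which has the same residue field
as $q_k$ and lies on no earlier plane. We have $\dim T(q)\leq1$ and
$T(q)\supset T(q_k)\cup T(q_{k+1})$. Nothing has changed outside $H_k$, so
$q_1,\dots,q_{k-1},q$ satisfy $(\mathrm A_{k-1})$.

\smallskip
{\it Step 3: descent to $F$.}
By $(\mathrm A_0)$ there is a good point $q_1\in H_0$ such that $T(q_1)$ has
dimension $\leq1$ and dense image in $Z$. Choose a closed point $t_1\in\bA^1_F$
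with residue field $F$-isomorphic to $\kappa(q_1)$. Lemma \ref{approx} gives a
morphism $\bP^1_F\to H_0$ which sends $t_1$ to $q_1$ and is embedded there with
a general tangent. As in Step 2, Lemma \ref{straight} and Proposition
\ref{surgery} give a point $q$ with $\kappa(q)=F$ such that $T(q)$ has dimension
$\leq1$ and dense image in $Z$.

\smallskip
{\it Step 4: descent to $\bC$.}
Suppose that $q$ is a point of a model with
\[
\kappa(q)=\bC(\xi_1,\dots,\xi_k),\qquad\dim T(q)\leq n-2-k,
\]
and that $T(q)$ has dense image in $Z$. Step 3 gives such a point for $k=n-3$.
If $k\geq1$, put $\kappa=\bC(\xi_1,\dots,\xi_{k-1})$. By properness, $q$ is the
generic point of a birational morphism from $\bP^1_\kappa$, whose closure has
codimension $c=n-k$. Lemma \ref{straight} with $P=\emptyset$ makes it a line $C$
dominated by every component of $\Gamma_C$. Hence
$\dim\Gamma_C\leq n-1-k=c-1$. Proposition \ref{surgery} gives a point with the
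same properties for $k-1$.

At $k=0$ we have a closed point $w$ for which $T(w)$ is closed and dense in $Z$.
Thus $T(w)=Z$.
\end{proof}

\section{The geometric minimal model and projective resolutions}

\noindent
We first remove the projectivity of the given resolution.

\begin{cor}\label{arbitrary}
Let $W\to X$ be any resolution of an analytic space of dimension $n$, and $Z$ a
non-empty analytic subset of a fiber with $\dim Z\leq n-2$. Then $Z$ is the total
transform of a point of a projective resolution of $X$ if and only if it is
rationally chain connected.
\end{cor}

\begin{proof}
The necessity is proved as in Theorem \ref{main}. For the converse, Hironaka's
Chow lemma \cite{H2} and resolution \cite{BM} give a projective resolution
$W_1\to X$ with a morphism $g:W_1\to W$ over $X$. If $Z$ is a point, take any
point above it.

Otherwise, note that over a neighborhood of $Z$ the morphism $g$ is dominated by
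a composite of blow-ups with non-singular centers. So its fibers are rationally
chain connected, and rational curves in $Z$ lift. Hence the projective set
$Z'=g^{-1}(Z)$ is rationally chain connected. Let $Z_1\subset Z'$ be the closure
of the image of the chain in Lemma \ref{family}. Then $\dim Z_1\leq n-2$ and
$g(Z_1)=Z$. Every point of $Z_1$ lies on a specialization of the chain, which is
a connected union of rational curves through $z_0$. So Theorem \ref{main}
applies to $Z_1\subset W_1$, and the resulting point has total transform $Z$
in $W$.
\end{proof}

\begin{say}\label{recall}
We recall what we need from \cite{IM}. Let $\Sm(X)$ be the category of proper
surjective morphisms from connected manifolds to $X$. A {\sl common factor} of a
family of such morphisms is a proper surjective morphism $Y\to X$ which they all
dominate. If the family has a bimeromorphic member, it has a greatest common
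factor \cite[Theorem 2.3]{IM}. That of $\Sm(X)$ is the geometric minimal model.

By \cite[Theorem 3.4]{IM}, if a resolution $W\to X$ factors through a proper
bimeromorphic morphism $Y\to X$, and every rational curve in a fiber of $W\to X$
is mapped to a point of $Y$, then $Y$ is a common factor of $\Sm(X)$.

If two resolutions $W$ and $W'$ both factor through $Y$, the two maps to $Y$
agree on the graph. So the total transform in $W$ of a point of $W'$ is mapped
to a point of $Y$. In particular, Corollary \ref{arbitrary} for an irreducible
curve $Z$ already implies \cite[Theorem 3.3]{IM}.
\end{say}

\begin{thm}\label{gmm}
Let $X$ be an analytic space of dimension $\geq3$. Its geometric minimal model
is the greatest common factor of the projective resolutions which are
isomorphisms over the non-singular locus of $X$.
\end{thm}

\begin{proof}
There is such a resolution $W$ by \cite{BM}. Let $Y$ be the greatest common
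factor of the family. It dominates the geometric minimal model. Let $l$ be a
rational curve in the fiber of $W$ over $x$; then $x$ is a singular point. By
Theorem \ref{main}, $l$ is the total transform of a point of a projective
resolution which agrees with $W$ over $X\setminus\{x\}$. This resolution belongs
to the family, so $l$ is mapped to a point of $Y$. By \ref{recall}, $Y$ is a
common factor of $\Sm(X)$, hence it is the geometric minimal model.
\end{proof}

\begin{thm}\label{two}
Let $\dim X\geq3$, and let $W\to X$ be a projective resolution with
$\dim H_2(W,\mathbb Q)<\infty$, as is the case if $W$ is compact or algebraic.
Then there is a projective resolution $W'\to X$ with the following property.
A proper bimeromorphic morphism $Y\to X$ which has a relatively ample line
bundle is dominated by the geometric minimal model if and only if it is
dominated by $W$ and $W'$.
\end{thm}

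\begin{proof}
Choose finitely many rational curves in the fibers of $W\to X$ whose classes span
the same subspace of $H_2(W,\mathbb Q)$ as all such curves. Let
$Z_1,\dots,Z_m$ be the connected components of their union. Apply Theorem
\ref{main} to $Z_1,\dots,Z_m$ successively. The $i$-th step changes nothing
outside $Z_i$, so it preserves the later sets and the points already
constructed. We obtain a projective resolution $W'$ with points
$w_1,\dots,w_m$ whose total transforms in $W$ are $Z_1,\dots,Z_m$.

Suppose that $W$ and $W'$ dominate $Y$. Then each $Z_i$ is mapped to a point of
$Y$. The pull-back of a relatively ample line bundle of $Y$ has degree zero on
the chosen curves, hence on every rational curve in a fiber of $W\to X$. All
these curves are therefore contracted in $Y$, and \ref{recall} applies. The
converse holds by definition.
\end{proof}

\begin{rem}
Both theorems fail for surfaces: in Example \ref{sharp} with $n=2$, every
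resolution dominates $W$, while the geometric minimal model is $X$. We do not
know whether the ampleness assumption on $Y$ can be removed from Theorem
\ref{two}.
\end{rem}

\end{document}
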